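\documentclass[letterpaper]{article}

\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{booktabs}

\newcommand{\reals}{\mathbf{R}}
\newcommand{\Nj}{N^{-j}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\prices}{\boldsymbol{\rho}}
\newcommand{\Primal}{\mathrm{P}}
\newcommand{\Dual}{\mathrm{D}}
\newcommand{\UCEPrimal}{\tilde{\Primal}}
\newcommand{\UCEDual}{\tilde{\Dual}}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{Universal Competitive Equilibrium via Pricing at Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lahaie and Lubin turn a linear program for competitive equilibrium prices into
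one whose optimal solutions are universal competitive equilibrium (UCE) prices,
from which Vickrey payments can be read off. We give a simpler proof of their
theorem. Pricing every bundle at its value turns the constraints of the new
program back into those of the original programs. This yields an explicit
optimal solution, and comparing costs with it shows that every optimal solution
gives UCE prices. Integrality of the transformed primal, which is the first step
of the original proof, becomes a corollary. The same idea identifies all optimal
prices: up to constants, they are the functions lying between the valuations and
a lower envelope of equilibrium prices.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Vickrey-Clarke-Groves (VCG) payments for $n$ bidders depend on $n+1$ economies:
the main one, and the $n$ marginal economies obtained by deleting a bidder.
Prices that clear all of them at once are called \emph{universal competitive
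equilibrium} (UCE) prices. Together with an efficient allocation they determine
the VCG payments, which makes them the natural target for an iterative auction
that follows one price path~\citep{parkes2002,mishra2007}.

\citet{lahaie2025} give a general way to obtain such prices. They start from a
linear program (LP) for competitive equilibrium (CE) prices of any chosen
structure, take one copy for each economy, and tie the copies together through
shared bundle prices $\prices$. Their main result is that if the original
programs are integral, then the combined program is integral and each of its
optimal dual solutions gives UCE prices. (This is Lemma~2 and Theorem~3 in the
July 2026 version of their paper.) Their proof, the only one we know of, goes
through the primal of the combined program, which has two families of bundle
variables. An exchange argument shows that the two families can be taken equal.
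Imposing this equality gives a further LP, which is decomposed by economy to
produce an integer optimum. Complementary slackness for three families of
constraints, with a second appeal to the exchange argument, then gives the
equilibrium conditions.

In this paper we prove the result with one substitution and one sum of
inequalities. The economies interact only through $\prices$, and a single choice
of $\prices$ suits all of them: the valuations themselves. With this choice the
combined dual turns back into the original duals, so we can write down a
solution in which each economy costs exactly its efficient welfare. No economy
can cost less, because welfare is utility plus revenue. Every optimal solution
is therefore tight in every economy, and tightness is the equilibrium condition.
There is no exchange argument, auxiliary LP, or primal decomposition. The
combined primal is needed only for the assertions that mention it, and these
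follow in a few lines.

\textit{Related Work.} The programs studied here, the theorem, and the idea of
lower envelope prices are due to \citet{lahaie2025}, who build on the LP
approach to auctions of \citet{bikhchandani2002} and \citet{devries2007}. Two of
our ingredients are well known. One is that the valuations, viewed as
personalized prices, clear every economy. The other is the welfare-theorem
argument that prices clear the market when maximum utilities and maximum revenue
add up to the efficient welfare; this is complementary slackness in its most
elementary form. For both, see \citet{bikhchandani2002}, \citet{nisan2006}, and
\citet{mishra2007}. What we add is the observation that these trivial prices
extend to an optimal solution of the \emph{structured} program, with the agents'
utilities as offsets, and that this one solution settles the theorem for all the
others. The function $L^{-j}$ in Section~\ref{sec:envelope} is the Lyapunov
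function used by \citet{ausubel2006}. Lahaie and Lubin also apply their program
to design a multi-unit auction, which we do not revisit.

\textit{Outline.} Section~\ref{sec:model} fixes notation. Section~\ref{sec:lp}
states the programs and gives the entire proof, as Theorem~\ref{thm:main} and
Corollary~\ref{cor:primal}. Section~\ref{sec:envelope}, on which the proof does
not depend, describes all optimal prices and works through an example.
Section~\ref{sec:conclusion} closes with a summary.

\section{The Model}
\label{sec:model}

We keep the setting and notation of \citet{lahaie2025}. The agents are
$N = \{1, \dots, n\}$, and economies are indexed by $j \in N_0 = N \cup \{0\}$.
Economy $j$ consists of the agents $\Nj = N \setminus \{j\}$, so that $j = 0$ is
the main economy. The economies containing agent $i$ are
$N_0^{-i} = N_0 \setminus \{i\}$.

Agent $i$ has a finite set of bundles $\mK_i$, including the empty bundle $\vz$,
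and a valuation $v_i : \mK_i \to \reals_+$ with $v_i(\vz) = 0$. The feasible
allocations $\vK = (\vk_1, \dots, \vk_n)$ form a nonempty set
$\mK \subseteq \mK_1 \times \dots \times \mK_n$ that is closed under replacing a
bundle by $\vz$. Let $\mK^{-0} = \mK$, and let
$\mK^{-j} = \{\vK \in \mK : \vk_j = \vz\}$ for $j \in N$. An allocation is
\emph{efficient} for economy $j$ if it attains
\[
V(\Nj) = \max_{\vK \in \mK^{-j}} \sum_{i \in \Nj} v_i(\vk_i).
\]

\subsection{UCE Prices}

Prices $\prices = (\rho_1, \dots, \rho_n)$ are functions
$\rho_i : \mK_i \to \reals$.

\begin{definition}
Prices $\prices$ \emph{support} $\vK^* \in \mK^{-j}$ in economy $j$ if
$\vk_i^*$ maximizes the utility $v_i(\vk) - \rho_i(\vk)$ over $\mK_i$ for each
$i \in \Nj$, and $\vK^*$ maximizes the revenue $\sum_{i \in \Nj} \rho_i(\vk_i)$
over $\mK^{-j}$. They are \emph{CE prices} for economy $j$ if they support some
allocation there, and \emph{UCE prices} if this holds for every $j \in N_0$.
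\end{definition}

Adding a constant to $\rho_i$ affects neither condition, so prices can always be
made nonnegative.

\subsection{Price Structure}

A price structure is given by arbitrary \emph{embeddings}
$\phi_i : \mK_i \to \reals^d$, under which a vector $p \in \reals^d$ charges
agent $i$ the amount $p \cdot \phi_i(\vk)$ for bundle $\vk$. For an allocation we
write $\phi(\vK) = \sum_{i} \phi_i(\vk_i)$. An absent agent uses no resources,
so in economy $j$ we have
\begin{equation}
\label{eq:embed}
\phi(\vK) = \sum_{i \in \Nj} \phi_i(\vk_i) \qquad \forall \vK \in \mK^{-j}.
\end{equation}
This is automatic when $\phi_j(\vz) = 0$. Otherwise, agent $j$'s term is
understood to be left out of $\phi(\vK)$ in the constraints for economy $j$. The
original proof relies on the same identity.

\section{Linear Programming Formulations}
\label{sec:lp}

We first recall the CE programs and the UCE dual, and prove the characterization
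from these alone. The UCE primal comes last. The only outside fact we use is LP
duality: if an LP has an optimal solution, then so does its dual, and the two
optimal values are equal.

\subsection{Competitive Equilibrium}

The allocation program $\Primal(\Nj)$ for economy $j$ maximizes
$\sum_{i \in \Nj} \sum_{\vk \in \mK_i} v_i(\vk) x_i(\vk)$ over $x, y \geq 0$,
subject to
\[
\sum_{i \in \Nj} \sum_{\vk \in \mK_i} \phi_i(\vk) x_i(\vk)
  = \sum_{\vK \in \mK} \phi(\vK) y(\vK),
\qquad
\sum_{\vk \in \mK_i} x_i(\vk) \leq 1 \quad \forall i \in \Nj,
\qquad
\sum_{\vK \in \mK} y(\vK) \leq 1.
\]
Its dual $\Dual(\Nj)$ minimizes $\sum_{i \in \Nj} \pi_i + \mu$ over
$\pi, \mu \geq 0$ and $p \in \reals^d$, subject to
\begin{subequations}
\begin{alignat}{2}
\pi_i &\geq v_i(\vk) - p \cdot \phi_i(\vk)
  &\qquad& \forall i \in \Nj,\ \forall \vk \in \mK_i, \label{ce:a} \\
\mu &\geq p \cdot \phi(\vK)
  && \forall \vK \in \mK. \label{ce:b}
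\end{alignat}
\end{subequations}

\paragraph{Integer solutions.}
We call $\Primal(\Nj)$ \emph{integral} if it has an integer optimal solution. As
in \citet{lahaie2025}, this means a solution whose $x$ variables encode a
feasible allocation for the economy. By~\eqref{eq:embed}, every allocation in
$\mK^{-j}$ gives a feasible 0-1 solution. Hence an integral $\Primal(\Nj)$ has
optimal value $V(\Nj)$, and by duality so does $\Dual(\Nj)$.

\subsection{Universal Competitive Equilibrium}

The UCE dual $\UCEDual(N)$ has variables
$\pi_i^{-j}, \alpha_i^{-j}, \mu^{-j} \geq 0$ and $p^{-j} \in \reals^d$ for each
economy $j$, and free variables $\rho_i(\vk)$ shared by all economies. It
minimizes the total \emph{cost}
\[
\sum_{j \in N_0} C^{-j},
\qquad \text{where} \qquad
C^{-j} = \sum_{i \in \Nj} \pi_i^{-j} + \mu^{-j},
\]
subject to the following constraints for each $j \in N_0$:
\begin{subequations}
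\begin{alignat}{2}
\pi_i^{-j} &\geq v_i(\vk) - \rho_i(\vk)
  &\qquad& \forall i \in \Nj,\ \forall \vk \in \mK_i, \label{uce:a} \\
\rho_i(\vk) &\leq p^{-j} \cdot \phi_i(\vk) + \alpha_i^{-j}
  && \forall i \in \Nj,\ \forall \vk \in \mK_i, \label{uce:b} \\
\mu^{-j} &\geq p^{-j} \cdot \phi(\vK) + \sum_{i \in \Nj} \alpha_i^{-j}
  && \forall \vK \in \mK. \label{uce:c}
\end{alignat}
\end{subequations}

\subsection{UCE Characterization}

\begin{theorem}[\citealp{lahaie2025}]
\label{thm:main}
Suppose that $\Primal(\Nj)$ is integral for every $j \in N_0$. Then
$\UCEDual(N)$ has optimal value $\sum_{j \in N_0} V(\Nj)$, and at every optimal
solution the prices $\prices$ support every efficient allocation of every
economy. In particular, they are UCE prices.
\end{theorem}

\begin{proof}
\emph{Step 1: price at value.} Set $\rho_i = v_i$ for all $i$. For each $j$,
take an optimal solution $(\pi, \mu, p)$ of $\Dual(\Nj)$ and set
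\[
\pi_i^{-j} = 0, \qquad \alpha_i^{-j} = \pi_i, \qquad p^{-j} = p, \qquad
\mu^{-j} = \mu + \sum_{i \in \Nj} \pi_i = V(\Nj).
\]
Then \eqref{uce:a} reads $0 \geq 0$, \eqref{uce:b} is \eqref{ce:a}, and
\eqref{uce:c} is \eqref{ce:b}. So $\UCEDual(N)$ has a feasible solution of cost
$\sum_j V(\Nj)$.

\emph{Step 2: compare costs.} Take any feasible solution and any economy $j$.
By~\eqref{uce:a}, $\pi_i^{-j}$ is an upper bound on agent $i$'s utility for
every bundle. By \eqref{uce:b}, \eqref{eq:embed} and \eqref{uce:c}, $\mu^{-j}$ is
an upper bound on the revenue of every $\vK \in \mK^{-j}$:
\[
\sum_{i \in \Nj} \rho_i(\vk_i)
  \;\leq\; p^{-j} \cdot \phi(\vK) + \sum_{i \in \Nj} \alpha_i^{-j}
  \;\leq\; \mu^{-j}.
\]
Adding these bounds at an allocation $\vK^*$ that is efficient for economy $j$
gives
\begin{equation}
\label{eq:welfare}
V(\Nj)
  \;=\; \sum_{i \in \Nj} \bigl[ v_i(\vk_i^*) - \rho_i(\vk_i^*) \bigr]
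        + \sum_{i \in \Nj} \rho_i(\vk_i^*)
  \;\leq\; \sum_{i \in \Nj} \pi_i^{-j} + \mu^{-j}
  \;=\; C^{-j}.
\end{equation}
By Step~1, the optimal value is therefore $\sum_j V(\Nj)$, and an optimal
solution makes~\eqref{eq:welfare} an equality for every $j$. Each utility and
the revenue then attain their upper bounds at $\vK^*$, which says that $\prices$
supports~$\vK^*$.
\end{proof}

\subsection{Integrality}

It remains to recover the assertions about the UCE primal $\UCEPrimal(N)$, the
LP dual of $\UCEDual(N)$. This program maximizes
$\sum_{j \in N_0} \sum_{i \in \Nj} \sum_{\vk \in \mK_i} v_i(\vk) x_i^{-j}(\vk)$
over $x, \chi, y \geq 0$, subject to
\begin{subequations}
\begin{alignat}{2}
& \sum_{\vk \in \mK_i} x_i^{-j}(\vk) \leq 1, \qquad
  \sum_{\vk \in \mK_i} \chi_i^{-j}(\vk) \leq \sum_{\vK \in \mK} y^{-j}(\vK) \leq 1
  &\qquad& \forall j \in N_0,\ \forall i \in \Nj, \label{primal:a} \\
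& \sum_{j \in N_0^{-i}} x_i^{-j}(\vk) = \sum_{j \in N_0^{-i}} \chi_i^{-j}(\vk)
  && \forall i \in N,\ \forall \vk \in \mK_i, \label{primal:b} \\
& \sum_{i \in \Nj} \sum_{\vk \in \mK_i} \phi_i(\vk) \chi_i^{-j}(\vk)
  = \sum_{\vK \in \mK} \phi(\vK) y^{-j}(\vK)
  && \forall j \in N_0. \label{primal:c}
\end{alignat}
\end{subequations}
We call $\UCEPrimal(N)$ \emph{integral} if it has an integer optimal solution in
which each $x^{-j}$ encodes an efficient allocation for economy $j$. Parts (i)
and (ii) below are, respectively, Lemma~2 and Theorem~3 of \citet{lahaie2025},
with their original hypotheses.

\begin{corollary}
\label{cor:primal}
(i) If every $\Primal(\Nj)$ is integral, then $\UCEPrimal(N)$ is integral and
has optimal value $\sum_{j \in N_0} V(\Nj)$.
(ii) If $\UCEPrimal(N)$ is integral, then every optimal solution of
$\UCEDual(N)$ gives UCE prices.
\end{corollary}

\begin{proof}
(i) For each $j$ pick an efficient allocation $\vK^*$ and set
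$x_i^{-j}(\vk_i^*) = \chi_i^{-j}(\vk_i^*) = y^{-j}(\vK^*) = 1$ for $i \in \Nj$.
Set all other variables to zero. Every sum in~\eqref{primal:a} equals $1$,
\eqref{primal:b} holds because $x = \chi$, and \eqref{primal:c}
is~\eqref{eq:embed}. The objective value is $\sum_j V(\Nj)$, which is optimal by
Theorem~\ref{thm:main} and duality.

(ii) The optimal value of $\UCEPrimal(N)$ is $\sum_j V(\Nj)$, so by duality
$\UCEDual(N)$ has a feasible solution of this cost. That is the conclusion of
Step~1, and Step~2 applies unchanged.
\end{proof}

\section{Lower Envelope Prices}
\label{sec:envelope}

Pricing at value is a device for the proof. An auctioneer would prefer prices
with a short description, and a variant of the same substitution shows exactly
which prices are available. In this section we assume that $\phi_i(\vz) = 0$ for
all $i$, but we do not assume integrality.

\subsection{The Set of Optimal Prices}

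For $p \in \reals^d$ define
\[
u_i(p) = \max_{\vk \in \mK_i} \bigl[ v_i(\vk) - p \cdot \phi_i(\vk) \bigr],
\qquad
R(p) = \max_{\vK \in \mK} p \cdot \phi(\vK),
\qquad
L^{-j}(p) = \sum_{i \in \Nj} u_i(p) + R(p).
\]
Empty bundles show that $u_i(p), R(p) \geq 0$, so solving $\Dual(\Nj)$ amounts to
minimizing $L^{-j}$. The minimum is attained, since this LP is feasible and
bounded below. Given $\vp = (p^{-j})_{j \in N_0}$, define the \emph{lower
envelope}
\[
\bar\rho_i(\vk)
  = \min_{j \in N_0^{-i}} \bigl[ p^{-j} \cdot \phi_i(\vk) + u_i(p^{-j}) \bigr].
\]
By the definition of $u_i$ we have $\bar\rho_i \geq v_i$.

\begin{theorem}
\label{thm:all}
A pair $(\vp, \prices)$ is part of an optimal solution of $\UCEDual(N)$ if and
only if each $p^{-j}$ minimizes $L^{-j}$ and, for each agent $i$, there is a
constant $c_i \in [0, \bar\rho_i(\vz)]$ such that
\[
v_i(\vk) \;\leq\; \rho_i(\vk) + c_i \;\leq\; \bar\rho_i(\vk)
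\qquad \forall \vk \in \mK_i.
\]
\end{theorem}

\begin{proof}
By \eqref{uce:a}--\eqref{uce:c}, every feasible solution satisfies
\[
\pi_i^{-j} + \alpha_i^{-j} \geq u_i(p^{-j}),
\qquad
\mu^{-j} - \sum_{i \in \Nj} \alpha_i^{-j} \geq R(p^{-j}),
\]
and summing gives $C^{-j} \geq L^{-j}(p^{-j}) \geq \min L^{-j}$. If
$(\vp, \prices)$ meets the stated conditions, set $\pi_i^{-j} = c_i$,
$\alpha_i^{-j} = u_i(p^{-j}) - c_i$, and
$\mu^{-j} = R(p^{-j}) + \sum_{i \in \Nj} \alpha_i^{-j}$. These are nonnegative
because $0 \leq c_i \leq \bar\rho_i(\vz) \leq u_i(p^{-j})$. The resulting
solution is feasible and attains all the bounds above, so it is optimal.

Conversely, the conditions can be met (take any minimizers, $\rho_i = v_i$, and
$c_i = 0$), so every optimal solution must attain all these bounds. Thus
$p^{-j}$ minimizes $L^{-j}$ and $\alpha_i^{-j} = u_i(p^{-j}) - \pi_i^{-j}$.
Constraints \eqref{uce:a} and \eqref{uce:b} become
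\[
v_i(\vk) \;\leq\; \rho_i(\vk) + \pi_i^{-j}
  \;\leq\; p^{-j} \cdot \phi_i(\vk) + u_i(p^{-j}).
\]
The outer terms agree at a bundle attaining $u_i(p^{-j})$. Hence
$\pi_i^{-j} = \max_{\vk} [v_i(\vk) - \rho_i(\vk)]$, a number $c_i$ that does not
depend on $j$. The sign constraints on $\pi$ and $\alpha$ give
$0 \leq c_i \leq u_i(p^{-j})$. Taking minima over $j \in N_0^{-i}$ yields the
stated conditions.
\end{proof}

For fixed minimizers $\vp$, the valuations and the lower envelope are thus the
two ends of an interval of optimal prices. When every $\Primal(\Nj)$ is
integral, Theorem~\ref{thm:main} shows that the whole interval consists of UCE
prices. The vectors $p^{-j}$ may be chosen independently of one another.

\subsection{Multi-Unit Example}

Consider the instance in Section~5.1 of \citet{lahaie2025}. There are four
identical units and $\phi_i(k) = k$. Agents A, B, C have marginal values
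$(8,5,4,2)$, $(7,3,2)$, and $(6,1)$. Table~\ref{tab:example} gives a unit price
and an allocation for each economy. In every row, $L^{-j}(p^{-j})$ equals the
welfare of the allocation, so both are optimal and $\Primal(\Nj)$ is integral.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Economy & Allocation & $p^{-j}$ & $u_A(p^{-j})$ & $u_B(p^{-j})$ & $u_C(p^{-j})$
  & $V(\Nj)$ \\
\midrule
Main      & $(2,1,1)$ & 4 & 5  & 3  & 2  & 26 \\
Without A & $(0,3,1)$ & 1 & -- & 9  & 5  & 18 \\
Without B & $(3,0,1)$ & 2 & 11 & -- & 4  & 23 \\
Without C & $(3,1,0)$ & 3 & 8  & 4  & -- & 24 \\
\bottomrule
\end{tabular}
\caption{Equilibria of the four economies. In the solution from Step~1, the
utility columns are the offsets $\alpha_i^{-j}$ and the last column is
$\mu^{-j}$.}
\label{tab:example}
\end{table}

Agent A's envelope is $\bar\rho_A(k) = \min\{4k+5,\ 2k+11,\ 3k+8\}$. For
$k = 0, \dots, 4$ it takes the values $(5, 9, 13, 17, 19)$, whereas $v_A$ takes
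the values $(0, 8, 13, 17, 19)$. The two agree at 2 and 3 units, the quantities
that A receives in some economy. They differ at 0 and 1 units, so an optimal
$\prices$ need not equal the lower envelope of its bounds in~\eqref{uce:b}. This
freedom is what Step~1 exploits.

\section{Conclusion}
\label{sec:conclusion}

Making the main and marginal economies share their prices costs nothing in the
program of Lahaie and Lubin, because the valuations can serve as the shared
prices. Once this is seen, their characterization of UCE prices follows from
splitting welfare into utility and revenue, and integrality of the UCE primal
follows in turn. The lower envelope is not needed for the proof. Its role is to
select, from an interval of optimal prices, a member that inherits a short
description from the original price structure.

\end{document}
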